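\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4}

\newcommand{\Ld}{\mathcal{L}^\dagger}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Comment on the Uniqueness of Mean First Passage Time Isochrons:\\ One Oscillator, Every Period}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In their reply [arXiv:1504.01376 (2015)] to a Comment by Pikovsky, Thomas and Lindner find countably many systems of mean first passage time isochrons when two oscillations coexist. We show that no second oscillation is needed. For any diffusion with nondegenerate noise on a compact state space, a regular phaseless set carries a system of isochrons with any prescribed mean period. For a phaseless point in the plane there is exactly one system for each period. We find the exact power-law exponent of the return time, show that the variance is infinite when the isochrons do not spiral, and relate the exponent to the eigenvalues of the backward operator. We also resolve the conjecture of the reply concerning three-dimensional systems.
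\end{abstract}

\maketitle

In their reply \cite{TL15} to Pikovsky \cite{P15}, Thomas and Lindner ask whether either of two definitions assigns a unique phase to a stochastic oscillator. The first \cite{SP13} calls a family of surfaces isochrons if the mean first passage time (MFPT) from one to another is fixed by their phase difference alone. The second \cite{TL14} takes the argument of the slowest nontrivial eigenfunction of the backward operator. For two independent noisy rotators $\theta_1,\theta_2$, the reply observes that the combinations $n\theta_1+m\theta_2$ give countably many systems of MFPT isochrons. It also conjectures that in three-dimensional systems, where radial and angular variables interact, the MFPT phase is ambiguous whenever the spectral phase is.

Later work suggests that a single rhythm has a single MFPT phase. Cao, Lindner and Thomas \cite{CLT20} proved existence and uniqueness for planar diffusions on an annulus with reflecting boundaries. Holzhausen, Thomas and Lindner \cite{HTL22} solved the isotropic case by quadratures, and in one example let the inner radius tend to zero. Both constructions start by cutting out the point around which the trajectories turn. (For comparisons with other notions of phase, see \cite{EK21,PLT22}.) As we show below, the oscillator without this hole behaves very differently.

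Two earlier observations come closest to ours. In \cite{TL19} it is noted that a \emph{noiseless} spiral sink has a one-parameter family of logarithmic spirals as isochrons, and that noise removes this freedom from the spectral phase. We find that noise does not remove it from the MFPT phase. Vakeroudis \cite{V12} showed that the time for the winding angle of a planar Ornstein--Uhlenbeck process without rotation to reach a given level has a $1/t$ tail, in keeping with the Cauchy law for windings \cite{S58,BW94}. That exponent corresponds to the limit $\omega\to0$ of our Eq.~\eqref{eq:p}.

Consider a diffusion $X_t$ with smooth coefficients and nondegenerate noise on a compact connected manifold $M$ of dimension $d\ge2$, for instance a smooth bounded domain with reflecting boundary. We measure lengths and volumes in the metric given by the inverse diffusion matrix. The backward operator is then $\Ld=\Delta+b\cdot\nabla$, and the reflecting condition is $\partial_nf=0$. The stationary density $\rho>0$ and current $J=\rho b-\nabla\rho$ satisfy
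\begin{equation}\label{eq:L}
\rho\Ld f=\dv(\rho\nabla f)+J\cdot\nabla f,\qquad \dv J=0,
\end{equation}
with $J\cdot n=0$ on $\partial M$. The process is recurrent: it visits every nonempty open set at arbitrarily late times, and the mean time to reach such a set is bounded.

To specify what counts as one turn, we choose a \emph{reference signal}, meaning a smooth $u:M\to\mathbb{C}$ that has $0$ as a regular value and does not vanish on $\partial M$. Its zero set $N$, the \emph{phaseless set}, is empty or has codimension two. Any interior point of a planar domain, and any knot inside a three-dimensional domain, arises in this way. We write $r$ for the distance to $N$, and define two rates,
\begin{equation}\label{eq:rates}
\omega_0=\int_M J\cdot\nabla\arg u,\qquad c=2\pi\int_N\rho .
\end{equation}
Thus $\omega_0/2\pi$ is the stationary flux through a regular level set of $\arg u$. For a point $x_0$ in the plane, $c=2\pi P(x_0)\sqrt{\det a(x_0)}$, where $P$ is the usual stationary density and $a$ is the diffusion matrix.

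Trajectories started off $N$ never hit it, as we check below. For a continuous $\Theta:M\setminus N\to\mathbb{R}/2\pi\mathbb{Z}$, let $\Theta(t)$ be the unwrapped increment of $\Theta$ along the trajectory, and let $\tau_h$ be the first time at which $\Theta(t)=h>0$. The return time after one turn is $\tau_{2\pi}$. As in \cite{SP13,TL15}, we call $\Theta$ an \emph{MFPT phase} if $\E_x\tau_h$ is finite and depends only on $h$, and not on the starting point $x$. We say that $\Theta$ \emph{winds like} $u$ if $\Theta-\arg u$ is a single-valued real function. Phases that differ by a constant are identified.

\textbf{Theorem 1.} \emph{Suppose that $N$ is not empty. For any $\omega>0$ put
\begin{equation}\label{eq:p}
\kappa=\frac{\omega-\omega_0}{c},\qquad
p=\frac{\arccot(-\omega_0/c)}{\arccot\kappa}>1,
\end{equation}
where $\arccot$ takes values in $(0,\pi)$.}

\emph{(a) There is an MFPT phase $\Theta_\omega$ that winds like $u$ and has $\E_x\tau_h=h/\omega$. Near $N$,}
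\begin{equation}\label{eq:spiral}
\Theta_\omega=\arg u+\kappa\log(1/r)+O(1).
\end{equation}

\emph{(b) Its passage times obey
\begin{equation}\label{eq:tail}
C^{-1}t^{-p}\le\Prob_x(\tau_h>t)\le Ct^{-p},\qquad t\ge1,
\end{equation}
with $C=C(x,h)$. The upper bound holds for all $x$ and $h$. The lower bound holds for all $h$ if $x$ is close enough to $N$, and for each $x$ if $h$ is large enough.}

\emph{(c) If $d=2$ and $N$ is a single point, then the $\Theta_\omega$ are the only MFPT phases that wind like $u$.}

The MFPT property therefore does not even determine the period $2\pi/\omega$. No assumption on the drift is needed: the system may have one rhythm, several, or none. The exponent $p$ increases from $1$ to $\infty$ with $\omega$. By the half-angle formula, $p>2$ is equivalent to
\begin{equation}\label{eq:var}
\omega>\sqrt{\omega_0^2+c^2}.
\end{equation}
Every isochron has points close to $N$. So \eqref{eq:var} is necessary and sufficient for the return time to have finite variance from all points of an isochron.

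One might restore uniqueness by forbidding the spiral in \eqref{eq:spiral}. This works for a given $u$, but at a price.

\textbf{Theorem 2.} \emph{An MFPT phase with $\Theta-\arg u$ single-valued and bounded exists if and only if $\omega_0>0$. It is unique and has $\E_x\tau_h=h/\omega_0$. If $N$ is empty, its passage times have exponential tails. Otherwise \eqref{eq:tail} holds with
\begin{equation}\label{eq:p0}
p=1+\frac{2}{\pi}\arctan\frac{\omega_0}{c}<2,
\end{equation}
and the return time from points near $N$ has infinite variance.}

(The case of empty $N$ is a routine extension of \cite{CLT20}, included for comparison.) The ratio $\omega_0/c$ acts as a quality factor, and it is tied to the spectral one.

\textbf{Theorem 3.} \emph{Suppose that $d=2$ or that $M$ has no boundary. Let $Q$ be an eigenfunction of $\Ld$ with eigenvalue $-\mu+i\Omega$, where $\Omega>0$. For a set of $z\in\mathbb{C}$ of positive area, $u=Q-z$ is a reference signal with $\omega_0>0$ and $\omega_0\ge(\Omega/\mu)c$. The phase given by Theorem 2 then has exponential tails or}
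\begin{equation}\label{eq:Q}
p\ge1+\frac2\pi\arctan\frac{\Omega}{\mu}.
\end{equation}

For an example, take $\Ld=D\Delta+f(r)\partial_r+\Omega(r)\partial_\phi$ in Euclidean polar coordinates on the disk $r\le r_+$. This includes the noisy Stuart--Landau oscillator. With $N$ the origin, $c=2\pi DP(0)$ and $\omega_0$ is the stationary mean of $\Omega(r)$. The phases of Theorem 1 are $\Theta_\omega=\phi+g(r)$, where
\begin{equation}
g'(r)=\frac{1}{DrP(r)}\int_r^{r_+}\big[\Omega(s)-\omega\big]P(s)\,s\,ds .
\end{equation}
The choice $\omega=\omega_0$ gives the formula of \cite{HTL22} with inner radius zero. Every other $\omega>0$ satisfies the MFPT criterion equally well.

We now derive these results. Throughout, $C$ and $\delta$ denote positive constants that may change from line to line. The dot product is extended bilinearly to complex vectors, and $|\nabla f|^2=\nabla f\cdot\nabla\bar f$.

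We begin with a consequence of the definition. For an MFPT phase, the strong Markov property makes $\E_x\tau_h$ additive in $h$. Being positive, it equals $h/\omega$ for some $\omega>0$. The Markov property at time $t$ then gives
\begin{equation}\label{eq:mart}
\Theta(t\wedge\tau_h)-\omega(t\wedge\tau_h)=h-\omega\,\E_x[\tau_h\,|\,\mathcal{F}_t].
\end{equation}
The left side is therefore a uniformly integrable martingale. Since $\tau_h\to\infty$ as $h\to\infty$, the process $\Theta(t)-\omega t$ is a local martingale. (A martingale view of isochrons also appears in \cite{B21}.)

Next we construct a smooth function $W$ on $M\setminus N$, with values in $\mathbb{C}/2\pi i\mathbb{Z}$, such that $W-\log u$ is single-valued and bounded,
\begin{equation}\label{eq:W}
\Ld W=-c+i\omega_0,\qquad \partial_nW=0,
\end{equation}
and, near $N$,
\begin{equation}\label{eq:conf}
|\nabla W|\asymp\frac1r,\qquad |\nabla W\cdot\nabla W|\le\frac{C}{r}\log\frac1r .
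\end{equation}
Here $\asymp$ means that the ratio is bounded above and below by positive constants.

On $N$ the quantity $A=\nabla u\cdot\nabla u$ satisfies $|A|<|\nabla u|^2$, because $0$ is a regular value. Choose a smooth $k_0$ on $M$ with $|k_0|<1$ and
\[
k_0=\frac{-A}{|\nabla u|^2+\sqrt{|\nabla u|^4-|A|^2}}\quad\text{on }N,
\]
and set $v=u+k_0\bar u$. Then $\log v-\log u$ is single-valued and bounded, and $|v|\asymp r$ near $N$. On $N$,
\[
\nabla v\cdot\nabla v=A+2k_0|\nabla u|^2+k_0^2\bar A=0 .
\]
By Taylor's formula, $\nabla v\cdot\nabla v=a_1v+a_2\bar v$ near $N$ with smooth $a_1,a_2$. Hence
\[
\Ld\log v=\frac{\Ld v-a_1}{v}-\frac{a_2\bar v}{v^2}.
\]
For smooth $k$, and for $f=\bar v\log|v|^2$ or $f=\bar v^2/v$, the chain rule gives
\[
\Ld(kf)=2k|\nabla v|^2f_{v\bar v}+O(\log(1/r)).
\]
In the two cases $f_{v\bar v}$ equals $1/v$ and $-2\bar v/v^2$. We therefore set
\[
W_1=\log v+k_1\bar v\log|v|^2+k_2\bar v^2/v,
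\]
where $k_1,k_2$ are smooth and, near $N$,
\[
k_1=\frac{a_1-\Ld v}{2|\nabla v|^2},\qquad k_2=-\frac{a_2}{4|\nabla v|^2}.
\]
Then $\Ld W_1=O(\log(1/r))$ belongs to $L^q$ for every finite $q$. By the Fredholm alternative and elliptic $L^q$ estimates \cite{ADN59}, there is one constant $\Lambda$ for which
\[
\Ld w=\Lambda-\Ld W_1,\qquad \partial_nw=-\partial_nW_1
\]
has a solution with two derivatives in every $L^q$. This $w$ is $C^1$ on $M$ and smooth off $N$. The function $W=W_1+w$ has $\Ld W=\Lambda$ and
\begin{equation}\label{eq:grad}
\nabla W=\nabla v/v+O(\log(1/r)),
\end{equation}
which implies \eqref{eq:conf}.

To find $\Lambda$, integrate \eqref{eq:L} with $f=W$ over $\{r>\epsilon\}$ and let $\epsilon\to0$. Since $\partial_rW=1/r+O(\log(1/r))$, the divergence term tends to $-c$. The function $W-i\arg u$ is single-valued and $O(\log(1/r))$, so it contributes only $O(\epsilon\log(1/\epsilon))$ to the term containing $J$. That term therefore tends to $i\omega_0$, which proves \eqref{eq:W}.

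Write $W=-G+i\Phi$. Then $\Ld G=c$ and $\Ld\Phi=\omega_0$. The function $G$ is bounded below, and equals $\log(1/r)+O(1)$ near $N$. The local martingale $G(X_t)-ct$ is bounded below on finite time intervals and so cannot diverge in finite time. Hence $N$ is never hit.

\emph{Proof of Theorem 1(a).} Set $\Theta_\omega=\Phi+\kappa G$. This satisfies \eqref{eq:spiral} and $\Ld\Theta_\omega=\omega$. The differential equation alone does not give the MFPT property, because the phase can run arbitrarily far backward before $\tau=\tau_h$ and optional stopping might fail. We control these excursions by viewing the phase and $G$ together as a planar process in a wedge. The test functions are modeled on those used for obliquely reflected Brownian motion \cite{VW85,MW96}.

We are free to add a constant to $G$, and we arrange that $\min G=R_0\ge1$, with $R_0$ chosen below. Define
\[
\zeta_t=h+\kappa G(x)-\Phi(t)+iG(X_t)=R_te^{i\alpha_t},
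\]
so that $R_t\ge R_0$ and $0<\alpha_t<\pi$. Put
\[
\nu=-\omega_0+ic=|\nu|e^{i\beta},\qquad \chi=\arccot\kappa .
\]
The condition $\omega>0$ says that $0<\chi<\beta<\pi$, and $p=\beta/\chi$. The phase still to be gained is
\begin{equation}\label{eq:Y}
Y_t=h-\Theta_\omega(t)=R_t\,\frac{\sin(\chi-\alpha_t)}{\sin\chi}.
\end{equation}
Thus $\tau$ is the exit time of $\zeta$ from the wedge $0<\alpha<\chi$.

Let $S=|\nabla W|^2$ and $\mathcal{E}=|\nabla W\cdot\nabla W|$. By It\^o's formula and \eqref{eq:W}, for a smooth real function $F$ on the wedge, $F(\zeta_t)$ is a local martingale plus the time integral of
\begin{equation}\label{eq:ito}
\A F=\partial_\nu F+\tfrac12S\,\Delta F+O(\mathcal{E}\,|D^2F|).
\end{equation}
Derivatives of $F$ are taken in the $\zeta$ plane, and $\partial_\nu$ is the derivative along the vector $\nu$. By \eqref{eq:conf},
\begin{align}
\mathcal{E}+(G-R_0)&\le C(1+S)^{3/4}\nonumber\\
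&\le CR^{-1/4}(R+S),\label{eq:err}
\end{align}
with $C$ independent of $R_0$. We also need the elementary identity
\begin{multline}\label{eq:dnu}
\partial_\nu\big[R^s\sin(B-s\alpha)\big]\\
=-s|\nu|R^{s-1}\sin\big(\beta-B+(s-1)\alpha\big).
\end{multline}

Our first test function absorbs the error term in \eqref{eq:ito}. Let $q=\max(1,p-\frac18)<p$, and fix $B\in(q\chi,\beta)$. For $s=q$ and $0\le\alpha\le\chi$, the argument of the last sine in \eqref{eq:dnu} lies in a compact subset of $(0,\pi)$. So for $q'$ slightly larger than $q$, the function $V=R^q\sin(B-q'\alpha)$ satisfies
\[
V\asymp R^q,\quad \partial_\nu V\le-\delta R^{q-1},\quad \Delta V\le-\delta R^{q-2}
\]
on the closed wedge. By \eqref{eq:ito} and \eqref{eq:err}, if $R_0$ is large then
\begin{equation}\label{eq:V}
\A V\le-\delta R^{q-2}(R+S).
\end{equation}
Since $q\ge p-\frac18$, it follows that
\begin{equation}\label{eq:dom}
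R^{p-2}\big(\mathcal{E}+G-R_0\big)\le CR^{-1/8}\,|\A V| .
\end{equation}

The other test functions are the harmonic functions $H_s=R^s\sin(\beta-s\alpha)$. The exponent $p$ is singled out by the fact that $H_p$ vanishes on the side $\alpha=\chi$. Because $p\chi<\pi$, we have
\begin{equation}\label{eq:H}
H_p\asymp R^{p-1}Y .
\end{equation}
Fix $s\in(p,\pi/\chi)$ and, on the sector $R\le y$, let
\[
U_y=KH_p-y^{p-s}H_s .
\]
Note that $-H_s>0$ at $\alpha=\chi$. For a large $K$, independent of $y$, we thus have
\[
K\sin(\beta-p\alpha)-\sin(\beta-s\alpha)\ge\delta\quad\text{on }[0,\chi].
\]
Since $(R/y)^{s-p}\le1$ and $H_p\ge0$, it follows that $0\le U_y\le CR^p$ on the sector, and that $U_y\ge\delta y^p$ on the arc $R=y$. Moreover $\sin((p-1)\alpha)\ge\delta\alpha$ on $[0,\chi]$, so \eqref{eq:dnu} gives $\partial_\nu U_y\le0$ for large $K$. Finally, $U_y$ is harmonic with $|D^2U_y|\le CR^{p-2}$. Therefore $\A U_y\le CR^{p-2}\mathcal{E}$.

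None of these constants depends on $y$ or $R_0$. By \eqref{eq:dom} we may now fix $R_0$ so large that $\A(U_y+V)\le0$ for all $y$. Let $T_y$ be the first time at which $R_t\ge y$. Stopping the nonnegative supermartingale $U_y+V$ at $\tau\wedge T_y$ yields
\begin{equation}\label{eq:reach}
\Prob_x(T_y<\tau)\le C\,|\zeta_0|^p\,y^{-p}.
\end{equation}

Now $Y_t+\omega t$ is a local martingale that is nonnegative up to $\tau$, so $\omega\E_x\tau\le h$. For $y>|\zeta_0|$ we have $0\le Y_t\le Cy$ up to $\tau\wedge T_y$. Optional stopping therefore gives
\[
h=\omega\,\E_x[\tau\wedge T_y]+\E_x[Y_{T_y};\,T_y<\tau].
\]
The last term is $O(y^{1-p})$ by \eqref{eq:reach}. Since $p>1$, letting $y\to\infty$ gives $\E_x\tau=h/\omega$. \hfill$\square$

\emph{Proof of Theorem 1(b).} For the upper bound we use a good-$\lambda$ argument in the manner of Burkholder \cite{B73}. If $\tau>2t$, then either $T_{\epsilon t}<\tau$ or $Y_t\le C\epsilon t$. By part (a), the mean time remaining at time $t<\tau$ is $Y_t/\omega$. Markov's inequality and \eqref{eq:reach} give
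\[
\Prob_x(\tau>2t)\le C_x(\epsilon t)^{-p}+\frac{C\epsilon}{\omega}\,\Prob_x(\tau>t).
\]
Choose $\epsilon$ so that $C\epsilon/\omega=2^{-p-1}$. Then $m(t)=t^p\,\Prob_x(\tau>t)$ obeys $m(2t)\le C+m(t)/2$. Since $m\le1$ on $(0,1]$, it is bounded.

For the lower bound, \eqref{eq:dnu} gives
\[
|\partial_\nu H_p|\le CR^{p-1}\alpha\le CR^{p-2}G,
\]
because $G=R\sin\alpha$ and $\chi<\pi$. By \eqref{eq:V} and \eqref{eq:dom}, there is an $R_1$ such that $\A(H_p-V)\ge0$ whenever $R\ge R_1$.

Suppose first that $H_p-V\ge R_1^p+1$ initially. For each $x$ this holds when $h$ is large, since $H_p\asymp h^p$ and $V\asymp h^q$. Stop the bounded submartingale $H_p-V$ at $\tau$, at $T_y$, or on reaching $R=R_1$, whichever comes first. Its value is at most $R_1^p$ in the first and third cases. By \eqref{eq:H} it is at most $Cy^{p-1}Y_{T_y}$ in the second. Hence, for large $y$, part (a) gives
\[
\omega\,\E_x[\tau;\,T_y<\tau]\ge\E_x[Y_{T_y};\,T_y<\tau]\ge\delta y^{1-p}.
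\]
Split the first expectation at $\tau=\epsilon y$ and $\tau=y/\epsilon$. Using \eqref{eq:reach} and the upper bound just proved, we obtain
\[
\delta y^{1-p}\le C(\epsilon+\epsilon^{p-1})\,y^{1-p}+\frac{y}{\epsilon}\,\Prob_x(\tau>\epsilon y).
\]
For small fixed $\epsilon$ this is the lower bound in \eqref{eq:tail}.

Now let $h$ be arbitrary and $x$ close to $N$. Consider the circle of constant $r$ through $x$ in the disk normal to $N$, with angle $\phi$. On $N$ the gradients of $\re v$ and $\im v$ are orthogonal and of equal length. Hence \eqref{eq:grad} gives $\partial_\phi\Theta_\omega=\pm1+O(r\log(1/r))$, and the phase is strictly monotone around the circle. By the support theorem, with positive probability the trajectory follows this circle backward for any prescribed number of turns before $\tau$. It then satisfies the initial condition used above, and the Markov property and Fatou's lemma complete the proof. \hfill$\square$

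We use the support theorem in its uniform form \cite{Bass98}. For a diffusion with bounded coefficients and uniformly nondegenerate noise, the probability of staying within $\epsilon$ of a given continuous path for unit time has a positive lower bound. This bound depends only on $\epsilon$, the modulus of continuity of the path, and the bounds on the coefficients.

\emph{Proof of Theorem 1(c).} Let $N=\{x_0\}$, and let $\Theta$ be an MFPT phase that winds like $u$, with $\E_x\tau_h=h/\omega$. Then $f=\Theta-\Theta_\omega$ is a continuous real function on $M\setminus N$, and $f(X_t)$ is a local martingale by \eqref{eq:mart}. We assume nothing about its growth at $x_0$.

Suppose that $f(x)<\ell<f(x')$, and let $\mathcal{C}$ be the component of $\{f>\ell\}$ containing $x'$. If $\mathcal{C}$ stayed away from $x_0$, then $f$ would be bounded on it, and stopping at the exit from $\mathcal{C}$ would give $f(x')=\ell$. So $\mathcal{C}$ accumulates at $x_0$. Being connected, it meets every sufficiently small loop around $x_0$.

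We claim that there are $K,\delta>0$ such that, from any starting point, the process enters $\mathcal{C}$ with probability at least $\delta$ before $\Theta_\omega$ has changed by $K$. For a start at small distance $r\le r_0$, rescale local coordinates by $r$ and time by $r^2$. The rescaled coefficients obey bounds independent of $r$. With probability at least $\delta$, the path then stays in a thin tube around a fixed curve that circles $x_0$ and crosses itself. Such a path contains a loop around $x_0$. It changes $\Theta_\omega$ by a bounded amount, since $|\nabla\Theta_\omega|\le C/r$. For a start in $\{r>r_0\}$, the time to reach $r=r_0$ has bounded mean and $\nabla\Theta_\omega$ is bounded until then. By Doob's inequality, the process gets there with probability at least $1/2$ while $\Theta_\omega$ changes by a bounded amount. This proves the claim.

Start from $x$, and let $\eta$ be the first time at which $f(X_t)=\ell$. It is finite by recurrence. Iterating the claim shows that $Z=\sup_{t\le\eta}|\Theta_\omega(t)|$ has a geometric tail. Optional stopping therefore gives
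\[
\E_x\Theta_\omega(\eta)=\omega\,\E_x\eta<\infty .
\]
For the passage times $\tau_h$ of $\Theta$, Eq.~\eqref{eq:mart} gives
\[
\E_x\Theta(\eta\wedge\tau_h)=\omega\,\E_x[\eta\wedge\tau_h].
\]
Up to time $\eta$ we have $\Theta(t)\le Z+\ell-f(x)$. At time $\eta\wedge\tau_h$, the value of $\Theta$ is either $h>0$ or $\Theta_\omega(\eta)+\ell-f(x)$. In both cases its modulus is at most $Z+\ell-f(x)$. Letting $h\to\infty$, dominated convergence gives $\E_x\Theta(\eta)=\E_x\Theta_\omega(\eta)$. But $\Theta(\eta)-\Theta_\omega(\eta)=\ell-f(x)>0$. This contradiction shows that $f$ is constant. \hfill$\square$

\emph{Proof of Theorem 2.} Let $\Theta$ be an MFPT phase with $\E_x\tau_h=h/\omega$, and suppose that $f=\Theta-\Phi$ is single-valued and bounded. Then $f(X_t)-(\omega-\omega_0)t$ is a local martingale that is bounded on finite intervals, hence a martingale. Taking means as $t\to\infty$ gives $\omega_0=\omega>0$. The bounded martingale $f(X_t)$ converges, so $f$ is constant by recurrence.

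Conversely, let $\omega_0>0$. If $N$ is not empty, apply Theorem 1 with $\kappa=0$. If $N$ is empty, $\Phi(t)-\omega_0t$ is a martingale with quadratic variation at most $Ct$. Hence
\[
\Prob_x(\tau_h>t)\le e^{-(\omega_0t-h)^2/(2Ct)}\quad\text{for }t>h/\omega_0,
\]
and optional stopping gives $\E_x\tau_h=h/\omega_0$. \hfill$\square$

\emph{Proof of Theorem 3.} Normalize $\int\rho|Q|^2=1$. Multiplying \eqref{eq:L} for $f=Q$ by $\bar Q$ and integrating gives the familiar identities (compare \cite{Z26})
\[
\mu=\int\rho|\nabla Q|^2,\qquad \Omega=\im\int\bar Q\,J\cdot\nabla Q .
\]
By Sard's theorem, and because $Q(\partial M)$ has zero area, $Q-z$ is a reference signal for almost every $z$. Denote its rates \eqref{eq:rates} by $\omega_0(z)$ and $c(z)$. Let $\mathcal{D}$ be a disk centered at $0$ that contains $Q(M)$. For $w\in\mathcal{D}$ we have $\int_{\mathcal{D}}(w-z)^{-1}d^2z=\pi\bar w$. Since $\nabla\arg(Q-z)=\im[\nabla Q/(Q-z)]$, Fubini's theorem gives
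\[
\int_{\mathcal{D}}\omega_0(z)\,d^2z=\pi\Omega .
\]
The coarea formula gives
\[
\int_{\mathcal{D}}c(z)\,d^2z=2\pi\int\rho\,|\nabla\re Q\wedge\nabla\im Q|\le\pi\mu .
\]
Thus $\omega_0-(\Omega/\mu)c$ has a nonnegative integral. If it is positive on a set of positive area, we are done. Otherwise it vanishes almost everywhere, and we take the set where $\omega_0>0$. That set has positive area because $\Omega>0$. \hfill$\square$

The factor $\Omega/\mu$ cannot be improved. Take the linear focus $\Ld=D\Delta-\gamma r\partial_r+\Omega\partial_\phi$ on the disk $r\le r_+$. Each zero $x_j$ of a reference signal contributes $2\pi DP(x_j)$ to $c$, and $\pm2\pi D(\Omega/\gamma)[P(x_j)-P(r_+)]$ to $\omega_0$. Hence $\omega_0\le(\Omega/\gamma)c$ for every signal. The trial function $re^{i\phi}$ shows that there is an eigenvalue $-\mu+i\Omega$ with $\mu\le2D/\langle r^2\rangle$, and this bound tends to $\gamma$ as $r_+\to\infty$.

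We return to the examples of \cite{P15,TL15}. Homotopy classes of maps from $M$ to the circle form the lattice $H^1(M;\mathbb{Z})$, on which $\omega_0$ is linear. By Theorem 2, the MFPT phases without a phaseless set correspond exactly to the lattice points with $\omega_0>0$. For two independent rotators with mean frequencies $\omega_1,\omega_2$, they are $n\theta_1+m\theta_2$ with $n\omega_1+m\omega_2>0$. The countable family of \cite{TL15} is thus complete among such phases, up to normalization.

Pikovsky's physical system is a limit cycle in three dimensions with a transverse focus. On the solid torus $S^1\times\{|z|\le1\}$, with $z=re^{i\phi}$, it can be modeled by
\begin{align*}
\dot\theta&=\omega_1+\sigma\xi_1,\\
\dot z&=(-\gamma+i\omega_2)z+\sqrt{D}\,(\xi_2+i\xi_3),
\end{align*}
where $\omega_1,\omega_2>0$ and $\langle\xi_i(t)\xi_j(t')\rangle=2\delta_{ij}\delta(t-t')$. The noise intensity of $\phi$ is $D/r^2$, so $\phi$ is coupled to the radial variable, as \cite{TL15} requests. For small $\gamma>0$ the slowest nontrivial transverse modes are proportional to $e^{\pm i\phi}$, as for the Neumann Laplacian on a disk. Their eigenvalues have the form $-\mu_1\pm i\omega_2$. If $\sigma^2=\mu_1$, they tie with the modes $e^{\pm i\theta}$, and the spectral phase is ambiguous.

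Here $H^1(M;\mathbb{Z})=\mathbb{Z}$, so the only MFPT phases defined on the whole state space are the positive integer multiples of $\theta$. They all have the same isochrons. For such phases the conjecture of \cite{TL15} is false, and Pikovsky's identification of the phase is correct. If a phaseless set is allowed, the conjecture is true, but for a reason unrelated to the spectrum: by Theorem 1, \emph{every} system in our class has a continuum of MFPT phases. In particular, the surfaces $\phi=\text{const}$ are MFPT isochrons in this example. They are distinguished from the surfaces $\theta=\text{const}$ by their infinite return time variance.

In a simply connected state space, such as a planar disk, Theorem 2 shows that no MFPT phase exists without a phaseless set. The uniqueness found in \cite{CLT20} is therefore supplied by the reflecting hole. Without it, one must choose both the phaseless set and the period, and isochrons that do not spiral cannot have finite return time variance. Our arguments require a compact state space and nondegenerate noise, so they do not cover the channel noise model discussed in \cite{TL15}. That case remains open, as does a full classification of the phases with a given phaseless set in three or more dimensions.

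\end{document}
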